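# A short proof of the Bogart–Katz lifting obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogart and Katz found a local obstruction to lifting a tropical curve in a unimodular tropical surface in $\mathbb R^3$. We give a short elementary proof. The main step is the irreducibility of a four-term polynomial, which we obtain by restricting it to a single line and comparing an order of vanishing with a degree. The proof also shows that the original statement overlooks one degenerate configuration, in which it is false. We describe that configuration exactly and prove the original conclusion in all other cases.

## 1. Introduction

### Setting and statement

As in [BK], let $K$ be a discretely valued field whose residue field $k$ is algebraically closed of characteristic $0$. Let $f\in K[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$ be *unimodular*, meaning that its Newton subdivision is a unimodular triangulation. A tropical curve $\Gamma\subset\operatorname{Trop}V(f)$ *lifts in $V(f)$* if $\Gamma=\operatorname{Trop}C$, with weights, for some curve $C\subset V(f)$. We allow $C$ to be reducible or non-reduced.

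Given a point $w$ and a rational plane $U$ through the origin, write
$$\Sigma=\operatorname{Star}_w(\operatorname{Trop}V(f)),\qquad S=\Sigma\cap_{\rm st}U .$$
Thus $S$ is the star at $w$ of the stable intersection of $\operatorname{Trop}V(f)$ with the plane $w+U$.

**Theorem 1.** *Let $w$ be a vertex or an interior point of an edge of $\operatorname{Trop}V(f)$. Suppose that $\Gamma$ lifts in $V(f)$ and that $\operatorname{Star}_w\Gamma$ spans a rational plane $U$. Then either*

1. *$\operatorname{Star}_w\Gamma=mS$ for some integer $m\ge1$, or*
2. *$S$ has a classical line through the origin, of weight $1$, as a tropical cycle summand,*

*unless we are in the following configuration:*

**(E)** *The point $w$ is a vertex and, in a suitable basis of $\mathbb Z^3$,*
$$\Sigma=\operatorname{Trop}V(1+x_1+x_2+x_3),\qquad U=\mathbb R^2\times\{0\},\qquad \operatorname{Star}_w\Gamma=mS+nL,$$
*where $L=\mathbb R(1,1,0)$ has weight $1$ and $m,n\ge1$ are integers.*

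The main theorem of Bogart and Katz [BK, Theorem 1.3] is this statement without the exception (E). The exception cannot be removed. In §4 we show that (E) occurs for all $m,n\geq 1$, even with $C$ irreducible and reduced, and that (1) and (2) are both false whenever (E) holds. **So Theorem 1 proves the conclusion of [BK, Theorem 1.3] in every instance in which it is true.**

In particular, the original statement holds verbatim under any one of the following conditions:

- $w$ is interior to an edge;
- the set $\Sigma\cap U$ is one-dimensional;
- $\operatorname{Star}_w\Gamma$ contains no classical line.

The last condition covers all trivalent stars, so the application to Vigeland's lines in [BK, §7] is unaffected. The exception also disappears if (2) is weakened to say that the set $\Sigma\cap U$ contains a classical line.

### Previous proofs

Bogart and Katz reduce the theorem to the irreducibility of a bivariate Laurent polynomial with three or four terms. The hard case is a quadrilateral Newton polygon [BK, §8]. There they show that the curve has at most one singular point, and compute a Hessian to see that this point is a node. They then apply Bernstein's theorem to a hypothetical factorization and finish with a case analysis of mixed areas. Trinomials need a second application of Bernstein's theorem.

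Brugallé and Shaw [BS] relate tropical and complex intersection numbers on planes, and derive obstructions from the adjunction formula and the Hessian curve. With these they classify the trivalent fans that lift to irreducible reduced curves in a plane.

Birkmeyer, Gathmann and Schmitz [BGS, §5] reprove and generalize the Bogart–Katz obstruction for fans in the standard tropical plane. They use their general theory, which expresses realizability through the Newton polygons of the coordinate projections of a curve.

Much earlier, Fried and Schinzel [FS] classified the reducible quadrinomials in several variables. We do not use their classification, and we claim no novelty for the statement of Lemma 2 below.

### What is new

We keep the reduction of [BK] to a polynomial in two variables, and prove it here. The simplification is in the irreducibility step.

We choose coordinates adapted to the triangle of *largest area* in the support. The polynomial then becomes
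$$c_0+c_1x^N+c_2y^N+c_3x^ay^b,\qquad 0\le a\le b<N .$$
If its Newton polygon is a quadrilateral, then $b>N/2$. Restricting to a line $x=\zeta$ shows that every nonconstant factor has degree greater than $N/2$ in $y$, so there cannot be two factors.

This argument replaces the use of [BK, §8] and also handles trinomials. It needs no Bernstein or Bézout theorem, mixed areas, analysis of singularities, adjunction formula or comparison of projections. The complete proof is in §§2–3.

## 2. An irreducibility lemma

For a subgroup $\Lambda\subset\mathbb Z^2$, let $k[\Lambda]$ be the ring of Laurent polynomials in $x,y$ with exponents in $\Lambda$. Its units are its nonzero monomials. Hence an element of $k[\Lambda]$ that is irreducible in $k[\mathbb Z^2]$ is also irreducible in $k[\Lambda]$.

**Lemma 2.** *Let $0\le a\le b<N$ be integers with $b>0$, and let*
$$G=c_0+c_1x^N+c_2y^N+c_3x^ay^b,\qquad c_j\in k,\quad c_0c_1c_2\ne0 .$$

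*(i) If $b>N/2$, then $G$ is irreducible in $k[\mathbb Z^2]$.*

*(ii) If $b\le N/2$, then $G$ is irreducible in $k[\Lambda]$, where $\Lambda=N\mathbb Z^2+\mathbb Z(a,b)$.*

*Proof.* Suppose that $G=H_1H_2$ in the ring in question, with neither factor a monomial. After moving a monomial from one factor to the other, we may assume that both are polynomials. Their constant terms are nonzero, since their product is $c_0$. In case (ii), the exponents of $H_i$ lie in a coset of $\Lambda$ containing $0$, so we still have $H_i\in k[\Lambda]$.

Put $d_i=\deg_xH_i$ and $e_i=\deg_yH_i$, so that
$$d_1+d_2=e_1+e_2=N.$$
The leading coefficient of $G$, whether as a polynomial in $x$ or in $y$, is a constant. The same is therefore true of $H_i$. Hence the monomials $x^{d_i}$ and $y^{e_i}$ occur in $H_i$, and $d_i,e_i>0$ because $H_i$ is not constant.

(i) We may assume $e_1\le N/2$. The polynomial $H_1(x,0)$ has degree $d_1>0$, so it has a root $\zeta\in k$. The roots of $G(x,0)=c_0+c_1x^N$ are simple, so $H_2(\zeta,0)\neq0$. Now
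$$H_1(\zeta,y)\,H_2(\zeta,y)=c_2y^N+c_3\zeta^ay^b$$
is nonzero and divisible by $y^b$. Hence $y^b$ divides the nonzero polynomial $H_1(\zeta,y)$. This gives $b\le e_1\le N/2$, a contradiction.

(ii) Here $a+b\le N$, so the total degrees satisfy $\deg H_1+\deg H_2=N$. Since $d_i,e_i\le\deg H_i$, we get $d_i=e_i=\deg H_i$. Thus $(d_1,0)$ and $(0,d_1)$ lie in $\Lambda$, with $0<d_1<N$. Their classes generate two distinct subgroups of the same order in $\Lambda/N\mathbb Z^2$. This is impossible, because that group is cyclic. ∎

Part (ii) is a variant of the lattice argument in [BK, Lemma 4.1]. Part (i) uses a familiar principle: a square-free extreme part followed by a gap in the exponents restricts the factors of a polynomial. See [Gap] for another criterion of this kind.

## 3. Proof of Theorem 1

We use only the following foundational facts; see [MS, Chapter 3] and [Gu].

**(T1)** For a curve $C$ in a torus and a rational point $w$,
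$$\operatorname{Star}_w(\operatorname{Trop}C)=\operatorname{Trop}(\operatorname{in}_wC)=\sum_i m_i\operatorname{Trop}C_i .$$
Here the curves $C_i$ are the reduced irreducible components of the initial degeneration $\operatorname{in}_wC$, and the positive integers $m_i$ are their multiplicities.

**(T2)** The tropicalization of a hypersurface is the corner locus of its tropical polynomial, weighted by the lattice lengths of the dual edges of the Newton subdivision. For a polynomial over $k$ with Newton polytope $P$, this is the weighted codimension-one skeleton $\mathcal N(P)$ of the inner normal fan of $P$.

**(T3)** On underlying sets, tropicalization commutes with monomial maps, taking closures of images. Weights are preserved by monomial changes of coordinates and by the inclusion of a translated subtorus.

### Step 1. Reduction to two variables

Choose coordinates in which $U=\mathbb R^2\times\{0\}$, and let $C\subset V(f)$ be a lift of $\Gamma$. Since $\operatorname{Star}_w\Gamma$ spans a plane, $w$ is a vertex of $\Gamma$ and hence a rational point. We extend $K$ if necessary to form initial degenerations at $w$.

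Put $F=\operatorname{in}_wf$, so that $\Sigma=\operatorname{Trop}V(F)$. The support $A\subset\mathbb Z^3$ of $F$ is the vertex set of a unimodular tetrahedron if $w$ is a vertex of the surface, and of a unimodular triangle otherwise. By (T1),
$$\operatorname{Star}_w\Gamma=\sum_i m_i\operatorname{Trop}C_i \tag{$*$}$$
for irreducible reduced curves $C_i\subset V(F)$.

Each $\operatorname{Trop}C_i$ lies in $U$. By (T3), the map $x_3\colon C_i\to k^*$ is not dominant, so it is a constant $\gamma_i$. We may therefore view $C_i$ as a curve in $(k^*)^2$ on which the polynomial
$$g_i(x_1,x_2)=F(x_1,x_2,\gamma_i)$$
vanishes.

### Step 2. The stable intersection

Let $\pi\colon\mathbb Z^3\to\mathbb Z^2$ forget the last coordinate, and put $P=\operatorname{conv}\pi(A)$. We claim that
$$S=\mathcal N(P).$$

For $s>0$, the slice $\Sigma\cap(\mathbb R^2\times\{s\})$ is the corner locus of the function
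$$\eta\longmapsto\min_{u\in A}\big(\langle\pi(u),\eta\rangle+su_3\big)$$
on $\mathbb R^2$. Consider an edge of the slice along which $u$ and $u'$ attain the minimum. Its intersection multiplicity is the index in $\mathbb Z^3$ of the sum of the lattices $(u-u')^\perp\cap\mathbb Z^3$ and $\mathbb Z^2\times\{0\}$. Pairing with the primitive vector $u-u'$ shows that this index is the lattice length of $\pi(u-u')$.

So the weighted slice is a plane tropical curve with Newton polygon $P$. It scales linearly with $s$. As $s\to0$, it therefore tends to the fan of its unbounded rays, which is $\mathcal N(P)$. This limit is $S$ by definition, which proves the claim.

**From now on, assume that (2) fails.** Then $S$ has no two opposite rays, since otherwise subtracting the line they form would leave a balanced fan with nonnegative weights. Also, $P$ is not a point, because $\operatorname{conv}A$ has dimension at least $2$. Hence *$P$ is a two-dimensional polygon with no two parallel edges.*

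### Step 3. If $\pi$ is injective on $A$, then (1) holds

Fix $i$ and write $g=g_i$. No terms of $F$ combine when we set $x_3=\gamma_i$. So $g$ has support $\pi(A)$, and $\operatorname{Trop}V(g)=\mathcal N(P)=S$. It suffices to show that $g$ is irreducible, for then $C_i=V(g)$, and $(*)$ gives (1).

Choose $p_0,p_1,p_2\in\pi(A)$ spanning a triangle of largest area. If there is a fourth point $p_3$, write
$$p_3=\lambda_0p_0+\lambda_1p_1+\lambda_2p_2,\qquad \lambda_0+\lambda_1+\lambda_2=1,$$
and label the first three points so that $\lambda_0\le\lambda_1\le\lambda_2$. In particular, $\lambda_2>0$.

Replacing $p_j$ by $p_3$ multiplies the area of the triangle by $|\lambda_j|$. Hence $\lambda_2\le1$, and so
$$2\lambda_1\ge\lambda_0+\lambda_1=1-\lambda_2\ge0.$$
If $\lambda_2=1$, then the nonzero vector $p_3-p_2$ equals $\lambda_1(p_1-p_0)$, and $P$ has two parallel edges. This has been excluded. Therefore
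$$0\le\lambda_1\le\lambda_2<1 .$$

Divide $g$ by a monomial so that $p_0=0$. For a sufficiently divisible integer $N\ge3$, the linear map
$$p_1\mapsto(N,0),\qquad p_2\mapsto(0,N)$$
sends $\mathbb Z^2$ isomorphically onto a subgroup $\Lambda\subset\mathbb Z^2$. It induces a ring isomorphism $k[x_1^{\pm1},x_2^{\pm1}]\cong k[\Lambda]$. Let $G$ be the image of $g$.

- If $|A|=3$, then $G=c_0+c_1x^N+c_2y^N$. Lemma 2(i) applies, with $c_3=0$ and $(a,b)=(0,N-1)$.
- If $|A|=4$, then $G$ is as in Lemma 2, with $(a,b)=(N\lambda_1,N\lambda_2)$. By unimodularity, the differences of points of $A$ generate $\mathbb Z^3$, so $p_1,p_2,p_3$ generate $\mathbb Z^2$. Thus $\Lambda=N\mathbb Z^2+\mathbb Z(a,b)$, and one of the two parts of Lemma 2 applies.

In both cases $G$ is irreducible in $k[\Lambda]$, so $g$ is irreducible.

### Step 4. If $\pi$ is not injective on $A$, then (1) or (E) holds

Since $P$ is two-dimensional, $|\pi(A)|\geq 3$. Hence $|A|=4$, and $w$ is a vertex of the surface. The edge vectors of a unimodular tetrahedron are primitive, so
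$$A=\{u,\ u',\ u'',\ u+(0,0,1)\}$$
for some $u,u',u''$.

Take $x^{u'-u}$, $x^{u''-u}$, $x_3$ as new torus coordinates, and divide $F$ by $x^u$. We still have $U=\mathbb R^2\times\{0\}$, and now
$$F=c_0+c_1x_1+c_2x_2+c_3x_3,\qquad g_i=(c_0+c_3\gamma_i)+c_1x_1+c_2x_2,$$
with all $c_j\neq0$.

Each $g_i$ is linear, so $C_i=V(g_i)$. Its tropicalization is $S$ if $c_0+c_3\gamma_i\ne0$, and $L=\mathbb R(1,1,0)$ otherwise. By $(*)$,
$$\operatorname{Star}_w\Gamma=mS+nL$$
for some integers $m,n\ge0$. Since this fan spans $U$, we have $m\ge1$. If $n=0$ we obtain (1), and if $n\geq1$ we obtain (E). ∎

## 4. Sharpness

This section is not needed for the proof.

### The exception is necessary

In configuration (E), the fan $S$ has the three rays spanned by $(1,0,0)$, $(0,1,0)$ and $(-1,-1,0)$. No two are opposite, so (2) is false. The fan $mS+nL$ contains the ray spanned by $(1,1,0)$, which is not in $S$, so (1) is false.

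To see that (E) occurs, let $K=\mathbb C((t))$, $f=1+x_1+x_2+x_3$ and $w=0$. For $m,n\geq1$, let $C\subset V(f)$ be the curve cut out by
$$h=(x_3-1)^m(x_3+1)^n-tx_1 .$$
The equations express $x_1$ and $x_2$ as polynomials in $x_3$, so $C$ is smooth and geometrically irreducible.

In the domain $B=\mathbb C[[t]][x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]/(f)$, the element $t$ is prime and does not divide $h$. So $B/(h)$ has no $t$-torsion, and $\operatorname{in}_0C$ is obtained by setting $t=0$ in the two equations. Its components are
$$\{x_3=1,\ 2+x_1+x_2=0\}\quad\text{and}\quad\{x_3=-1,\ x_1+x_2=0\},$$
with multiplicities $m$ and $n$ respectively. By (T1), $\operatorname{Star}_0(\operatorname{Trop}C)=mS+nL$.

The oversight in [BK] is in the proof of Proposition 6.2. There, Proposition 5.3 is applied to every component of $\operatorname{in}_wC$. That proposition requires the tropicalization of the component to span a plane, and the second component above does not. Proposition 5.3 itself is unaffected: Step 4 produces (E) only when there are at least two components.

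### Characteristic zero is necessary

We used the characteristic only once, to know that $c_0+c_1x^N$ has simple roots. Realizability is known to depend on the characteristic [BGS], and in fact Theorem 1 fails in every characteristic $p>0$.

In characteristic $p$, the curve
$$s\longmapsto\big(s(1+s)^p,\ -(1+s),\ -s^{p+1}\big)$$
lies in $V(1+x_1+x_2+x_3)$. Taking orders of vanishing at $s=0,-1,\infty$ shows that its tropicalization has three rays, spanned by
$$(1,0,p+1),\qquad(p,1,0),\qquad-(p+1,1,p+1).$$
These rays span a plane $U$, and the first two vectors form a basis of $U\cap\mathbb Z^3$.

In the dual basis, the polygon $P$ of Step 2 has vertices $(0,0)$, $(p+1,0)$, $(1,p)$, $(0,1)$. It is a quadrilateral with no two parallel edges. So $S$ has four rays, no two of them opposite, and none of (1), (2), (E) holds.
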